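# Triangulations of tori: convexity, volumes, and Waring rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how few simplices are needed to triangulate an $n$-dimensional torus. For regular triangulations we prove that the minimum is $n^{n/2}e^{O(n)}$. The same holds for the number of vertex orbits of a simple periodic tiling by convex polytopes. Without regularity, we obtain a lower bound of order $4^n/n^3$ by turning a triangulation into a Waring decomposition of the symmetric determinant. The previous lower bound had order $e^n/\sqrt n$.

## 1. Introduction

Let $\Lambda\subseteq\mathbb R^n$ be a lattice. A *periodic triangulation* is a locally finite, $\Lambda$-invariant triangulation $\mathcal T$ of $\mathbb R^n$ by straight simplices. Its vertices need not belong to $\Lambda$. We write $N(\mathcal T)$ for the number of orbits of $n$-simplices, that is, the number of top cells of the induced decomposition of $\mathbb R^n/\Lambda$. How small can this number be?

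The classical answers are far apart.

1. The Freudenthal triangulation has $n!$ orbits. The simplicial tori of Kühnel and Lassmann [KL88] have $(2^{n+1}-1)\,n!$ facets.
2. Avvakumov and Karasev [AK25] proved, allowing curved simplices too, that $N(\mathcal T)$ is at least the tensor rank of the $n\times n$ determinant. The resulting bound is about $e^n/\sqrt{2\pi n}$.

We determine the answer for regular triangulations, up to an exponential factor. For general triangulations we improve the lower bound, but **we do not determine the order of growth**. Throughout, $e^{O(n)}$ denotes a factor between $C^{-n}$ and $C^n$, with $C$ absolute.

### 1.1. Regular triangulations

A convex function $\varphi:\mathbb R^n\to\mathbb R$ is a *lifting* of a tiling if, for every tile $P$, there is an affine function $a\le\varphi$ with equality exactly on $P$. A periodic triangulation is *regular* if it has a lifting such that $\varphi(x+\lambda)-\varphi(x)$ is affine for every $\lambda\in\Lambda$.

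Every Delaunay triangulation of a periodic point set is regular, for any Euclidean metric and any periodic weights. Liftings of this kind also give the polarizations in Mumford's degenerations of abelian varieties.

**Theorem 1.1.** *There is an absolute constant $\gamma$ such that the following hold for every $n\ge1$.*

1. *Every regular periodic triangulation of $\mathbb R^n$ satisfies*
$$N(\mathcal T)\ \ge\ \frac{n!}{\gamma^n(n+1)^{(n+1)/2}}.$$
2. *There is a regular periodic triangulation whose quotient is a simplicial complex and for which*
$$N(\mathcal T)\ \le\ 5\cdot 32^n(2\pi e n)^{n/2}.$$

*In particular, the minimum is $n^{n/2}e^{O(n)}$, whether or not the quotient is required to be a simplicial complex.*

The dual statement needs no regularity assumption. A locally finite face-to-face tiling by convex polytopes is *simple* if each face of codimension $k$ belongs to exactly $k+1$ tiles.

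**Corollary 1.2.** *For $n\ge3$, the least number of vertex orbits in a simple periodic tiling of $\mathbb R^n$ by convex polytopes is $n^{n/2}e^{O(n)}$. In particular, every primitive parallelohedron has at least $(cn)^{n/2}$ vertices, for an absolute $c>0$.*

For a cube, a lower bound of this shape is classical: Hadamard's inequality shows that every simplex inside it is small. On a torus there is no given cube containing a simplex, and edges may be arbitrarily long. The main step is to recover the volume bound from convexity.

**Proposition 1.3.** *Every $n$-simplex $\Delta$ of a regular $\Lambda$-periodic triangulation, and every Delaunay simplex of a Euclidean lattice $\Lambda$, satisfies*
$$\frac{n!\operatorname{vol}\Delta}{\det\Lambda}\ \le\ \gamma^n(n+1)^{(n+1)/2}.$$

For lattice Delaunay simplices, the left side is called the *relative volume*. Santos, Schürmann and Vallentin [SSV07] constructed examples of relative volume $n^{n/4-o(n)}$, while the upper bound discussed there is $n!\,e^{O(n)}$. Example 4.1 shows that the exponent $n/2$ is optimal in this setting too.

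The deep input is a covering radius estimate of Regev and Stephens-Davidowitz, combined with the slicing theorem of Klartag and Lehec. We recall it as Theorem 2.1.

### 1.2. General triangulations and Waring rank

Without convexity we replace volumes by an algebraic identity. It applies to spaces other than tori as well. A *simplicial cell complex* is glued from simplices along faces, with every closed simplex embedded. Two of its simplices may have the same vertices.

**Theorem 1.4.** *Let $N$ be either*

1. *the number $N(\mathcal T)$ for a periodic triangulation of $\mathbb R^n$, or*
2. *the number of $n$-simplices of a finite simplicial cell complex in which some product of $n$ real cohomology classes of degree one is nonzero.*

*Then the determinant of the generic symmetric $n\times n$ matrix has Waring rank at most $(n+1)N$. Consequently, for $k=\lfloor n/2\rfloor$,*
$$N\ \ge\ \frac1{(n+1)^2}\binom{n+1}{k}\binom{n+1}{k+1}
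=\Bigl(\frac8\pi+o(1)\Bigr)\frac{4^n}{n^3}.$$

Case (2) includes every simplicial complex homeomorphic to the torus. The idea of comparing triangulations with decompositions of a determinant is due to [AK25]. We use the symmetric determinant and obtain its decomposition from the volume formula of Lawrence and Brion [Law91, Bri97]. Curved triangulations in which a simplex has two vertices in the same orbit are covered by [AK25], but not by Theorem 1.4.

**Question 1.5.** Does every periodic triangulation have at least $n^{cn}$ orbits of $n$-simplices, for some $c>0$?

## 2. Preliminaries

We write $\kappa_n$ for the volume of the unit ball. Recall that $\kappa_n\le(2\pi e/n)^{n/2}$.

### 2.1. Lattices

The *Voronoi cell* and the *covering radius* of a Euclidean lattice $\Lambda$ are
$$V(\Lambda)=\{x\in\operatorname{span}\Lambda:\ \langle x,\lambda\rangle\le|\lambda|^2/2\text{ for all }\lambda\in\Lambda\},
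\qquad \mu(\Lambda)=\max_{x\in V(\Lambda)}|x|.$$
A lattice is *stable* if its determinant is $1$ and all its nonzero sublattices, of any rank, have determinant at least $1$.

**Theorem 2.1** ([RS24, §6], [KL25]). *There is an absolute constant $\gamma$ such that every stable lattice of rank $m$ has covering radius at most $\gamma\sqrt m$.*

Indeed, [RS24] bounds the covering radius by a constant times $L_m\sqrt m$, where $L_m$ is the supremum of the isotropic constants of convex bodies of dimension at most $m$. The numbers $L_m$ are bounded by [KL25]. This is the constant $\gamma$ used in the introduction.

We also use the *canonical filtration* of Stuhler and Grayson [Gra84]. It is a chain of primitive sublattices
$$0=\Lambda_0\subset\Lambda_1\subset\dots\subset\Lambda_s=\Lambda$$
with the following property. Let $E_i$ be the orthogonal complement of $\operatorname{span}\Lambda_{i-1}$ in $\operatorname{span}\Lambda_i$, and let $n_i=\dim E_i$. The projection of $\Lambda_i$ to $E_i$ is $r_i$ times a stable lattice, where
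$$r_1<\dots<r_s,\qquad \det\Lambda=\prod_i r_i^{n_i}.$$

### 2.2. Liftings

**Lemma 2.2.** *Let $\varphi$ be a lifting of a tiling by polytopes, and suppose that $\varphi(x+\lambda)-\varphi(x)$ is affine for every $\lambda\in\Lambda$. After subtracting a linear function,*
$$\varphi(x)=\tfrac12|x|^2+p(x)$$
*for some Euclidean norm and some $\Lambda$-periodic function $p$.*

*Proof.* Write $\varphi(x+\lambda)-\varphi(x)=B(\lambda,x)+c(\lambda)$. Composing two translations in both orders shows that $B$ extends to a symmetric bilinear form. Under translations by $\Lambda$, the function $\varphi(x)-B(x,x)/2$ changes by constants that are additive in $\lambda$. It is therefore the sum of a linear function and a periodic function.

Suppose that $B(u,u)\le0$ for some $u\ne0$. On each line of direction $u$, the convex function $\varphi$ is then bounded above by an affine function, so it is affine. Taking a line through the interior of a tile, we find that the tile contains the whole line. This is impossible, so $B$ is positive definite. ∎

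For Corollary 1.2 we need the following classical result, which goes back to Voronoi for parallelohedra.

**Theorem 2.3** ([Dav59]; see [Ryb99]). *For $n\ge3$, a simple locally finite tiling of $\mathbb R^n$ by convex polytopes has a lifting. It is unique up to a positive factor and the addition of an affine function.*

### 2.3. Catalecticants

The *Waring rank* of a form of degree $d$ is the least number of $d$-th powers of linear forms of which it is a linear combination. Differentiating a decomposition gives Sylvester's bound: the rank is at least the dimension of the space of partial derivatives of any fixed order.

The $k\times k$ minors of the generic symmetric $n\times n$ matrix $Q$ span the irreducible $\mathrm{GL}_n$-module with highest weight $(2^k)$. The derivatives of $\det Q$ of order $n-k$ span a nonzero submodule of it, hence all of it. Weyl's dimension formula gives
$$\operatorname{rk}(\det Q)\ \ge\ \frac1{n+1}\binom{n+1}{k}\binom{n+1}{k+1}. \tag{2.1}$$
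See also [Sha17].

## 3. Volumes of simplices

We first enclose an arbitrary Voronoi cell in an ellipsoid of comparable volume. The reduction of covering radius estimates to stable lattices is taken from [RS24]. We apply it at every step of the filtration simultaneously.

**Lemma 3.1.** *For every Euclidean lattice $\Lambda\subseteq\mathbb R^n$, there is a linear map $T$ such that $\det(T\Lambda)=1$ and*
$$|Tx|\le\gamma\sqrt n\qquad\text{for all }x\in V(\Lambda).$$

*Proof.* Use the notation of §2.1 and let $T$ act on $E_i$ as multiplication by $r_i^{-1}$. Then $\det(T\Lambda)=1$.

Rounding successively in $E_i,E_{i-1},\dots,E_1$ and applying Theorem 2.1 gives
$$\mu(\Lambda_i)^2\le\gamma^2\sum_{j\le i}n_jr_j^2.$$
Let $x=x_1+\dots+x_s\in V(\Lambda)$, with $x_j\in E_j$. Its projection $x_1+\dots+x_i$ has the same inner products with $\Lambda_i$ as $x$ does, so it belongs to $V(\Lambda_i)$. Hence
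$$\sum_{j\le i}|x_j|^2\le\gamma^2\sum_{j\le i}n_jr_j^2\qquad(1\le i\le s).$$
Multiply the $i$-th inequality by $r_i^{-2}-r_{i+1}^{-2}\ge0$, where $r_{s+1}^{-2}=0$, and add. We obtain
$$|Tx|^2=\sum_j\frac{|x_j|^2}{r_j^2}\le\gamma^2\sum_jn_j=\gamma^2n.\qquad∎$$

**Corollary 3.2.** *If an $n$-simplex $\Delta$ lies in a translate of $V(\Lambda)$, then*
$$n!\operatorname{vol}\Delta\le\gamma^n(n+1)^{(n+1)/2}\det\Lambda.$$

*Proof.* Translate $\Delta$ into $V(\Lambda)$ and let $v_0,\dots,v_n$ be its vertices. The matrix with columns $(\gamma,Tv_i)$ has determinant of absolute value $\gamma\,n!\operatorname{vol}\Delta/\det\Lambda$. Each column has length at most $\gamma\sqrt{n+1}$. Apply Hadamard's inequality. ∎

*Proof of Proposition 1.3.* The ratio $\operatorname{vol}\Delta/\det\Lambda$ does not depend on the Euclidean structure. For a regular triangulation we may therefore use the structure given by Lemma 2.2. Let $a\le\varphi$ be the affine function that agrees with $\varphi$ on $\Delta$. Completing the square,
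$$\varphi(x)-a(x)=\tfrac12|x-c|^2+p(x)+b$$
for some point $c$ and constant $b$. This function is nonnegative and vanishes on $\Delta$. Since $p$ is periodic,
$$|x+\lambda-c|\ge|x-c|\qquad(x\in\Delta,\ \lambda\in\Lambda). \tag{3.1}$$
Thus $\Delta-c\subseteq V(\Lambda)$, and Corollary 3.2 applies.

For a lattice Delaunay simplex, take $c$ to be the centre of its empty circumscribed ball. Then (3.1) holds at the vertices, and the same inclusion follows by convexity. ∎

*Proof of Theorem 1.1(1).* The volumes of representatives of the orbits of $n$-simplices add up to $\det\Lambda$. Now use Proposition 1.3. ∎

## 4. Sharpness and simple tilings

The upper bound is obtained from random points on a well-chosen torus. The integral below is Miles's computation for Poisson–Delaunay mosaics; see [SW08, §10.2]. What matters here is that $e^{O(n)}$ points already make every Delaunay ball embed in the torus.

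*Proof of Theorem 1.1(2).* By the Minkowski–Hlawka theorem, there is a lattice $\Lambda$ of determinant one whose shortest nonzero vector has length $\ell$ with $\kappa_n\ell^n\ge1$. Set
$$\rho=\ell/8,\qquad M=5n\cdot16^n.$$
Take a Poisson process of intensity $M$ on $\mathbb R^n/\Lambda$, and let $X\subseteq\mathbb R^n$ be its preimage.

A maximal $\rho/2$-separated subset of the torus has at most $32^n$ points, since the balls of radius $\rho/4$ about them are embedded and have disjoint interiors. Each ball of radius $\rho/2$ has volume at least $16^{-n}$. Hence, except with probability at most $32^ne^{-5n}<1/4$, every point of $\mathbb R^n$ is within $\rho$ of $X$.

On this event all Delaunay cells have circumradius at most $\rho$, so their vertices lie in distinct orbits. Almost surely no $n+2$ points in distinct orbits are cospherical. The Delaunay decomposition is then a periodic triangulation. It is regular, with lifting given by the interpolation of $|x|^2/2$ at its vertices. Each closed vertex star has diameter at most $4\rho<\ell$, so it embeds in the torus. The quotient is therefore a simplicial complex.

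Let $N'$ be the number of orbits of simplices with vertices in $X$ whose circumscribed ball has radius at most $\rho$ and contains no point of $X$ in its interior. Write their vertices as $x_i=c+ru_i$, with $u_i\in S^{n-1}$. The spherical Blaschke–Petkantschin formula [SW08, §7.3] states that
$$dx_0\cdots dx_n=n!\operatorname{vol}\bigl(\operatorname{conv}(u_0,\dots,u_n)\bigr)\,r^{n^2-1}\,dc\,dr\,du_0\cdots du_n.$$
By Hadamard's inequality, $n!\operatorname{vol}(\operatorname{conv}(u_0,\dots,u_n))\le2^n$. An embedded ball of radius $r$ is empty with probability $e^{-M\kappa_nr^n}$. Integrating $c$ over a fundamental domain, the Mecke formula gives
$$\mathbb E N'\le\frac{M^{n+1}}{(n+1)!}\,2^n(n\kappa_n)^{n+1}\int_0^\infty r^{n^2-1}e^{-M\kappa_nr^n}\,dr
=\frac{M\kappa_n(2n)^n}{n(n+1)}
\le\frac52\,32^n(2\pi en)^{n/2}.$$
By Markov's inequality, $N'$ is at most twice the last quantity with probability at least $1/2$. This event meets the preceding one, on which $N'=N(\mathcal T)$. ∎

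*Proof of Corollary 1.2.* The Voronoi tiling dual to the triangulation just constructed gives the upper bound.

Conversely, take a simple periodic tiling and a lifting $\psi$ from Theorem 2.3. Write $S_\lambda\psi(x)=\psi(x+\lambda)$. By uniqueness, there is a linear function $\chi$ such that $S_\lambda\psi-e^{\chi(\lambda)}\psi$ is affine for every $\lambda\in\Lambda$.

We claim that $\chi=0$. Otherwise choose $\lambda_0$ with $\chi(\lambda_0)\ne0$. Translations act unipotently on affine functions, so $S_{\lambda_0}-e^{\chi(\lambda_0)}$ is invertible on that space. After subtracting an affine function, we may assume that this operator kills $\psi$. It then kills each affine function $S_\lambda\psi-e^{\chi(\lambda)}\psi$, so these functions vanish. Thus $e^{-\chi}\psi$ is periodic. It follows that $\psi$ is bounded, hence constant, on every line parallel to $\ker\chi$. This contradicts the boundedness of the tiles.

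By Lemma 2.2 we may now write $\psi=|x|^2/2+p$. At a vertex $v$, the subdifferential $\partial\psi(v)$ is the convex hull of the gradients on the $n+1$ incident tiles. These sets cover $\mathbb R^n$, because every function $\psi-\langle y,\cdot\rangle$ attains its minimum at a vertex. They also satisfy $\partial\psi(v+\lambda)=\partial\psi(v)+\lambda$.

For $y\in\partial\psi(v)$, the inequality $\psi(v+\lambda)\ge\psi(v)+\langle y,\lambda\rangle$ becomes
$$\langle y-v,\lambda\rangle\le|\lambda|^2/2.$$
Hence $\partial\psi(v)\subseteq v+V(\Lambda)$. By Corollary 3.2, the number of vertex orbits is at least the bound in Theorem 1.1(1). ∎

**Example 4.1.** We show that Proposition 1.3 is sharp, up to an exponential factor, for lattice Delaunay simplices. The argument is the usual Minkowski–Hlawka averaging.

Work in the hyperplane $x_0+\dots+x_n=1$, with origin at $e_0$. Let $L$ be its lattice of integer points and let $\Delta=\operatorname{conv}(e_0,\dots,e_n)$. Then $\det L=\sqrt{n+1}$, and $\Delta$ has relative volume one. Its closed circumscribed ball $B$ has radius $R=\sqrt{n/(n+1)}$ and contains no other point of $L$.

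For large $n$, choose a prime $q$ between $1/(4\kappa_n)$ and $1/(2\kappa_n)$. The lattice $q^{-1}L$ has a fundamental parallelepiped of diameter at most $\sqrt2\,n/q$, which is at most $1-R$ for large $n$. Therefore $B$ contains at most $\kappa_nq^n$ points of $q^{-1}L$.

Choose a superlattice $\Lambda\supset L$ of index $q$ uniformly at random. Each point of $q^{-1}L\setminus L$ belongs to it with probability $(q-1)/(q^n-1)\le q^{1-n}$. The expected number of new points in $B$ is thus at most $q\kappa_n\le1/2$. For some $\Lambda$ there are none. Then $\Delta$ is a Delaunay simplex of $\Lambda$ with relative volume
$$q\ \ge\ \frac14\Bigl(\frac n{2\pi e}\Bigr)^{n/2}.$$

## 5. From triangulations to Waring decompositions

### 5.1. A common setting

Both cases of Theorem 1.4 provide the following data:

- a simplicial cell complex $K$ with a group $\Gamma$ acting freely on its cells, with finitely many orbits;
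- a map $x:K\to\mathbb R^n$, affine on simplices and nondegenerate on $n$-simplices, such that $x(gv)=x(v)+\lambda_g$ for $g\in\Gamma$;
- a real $n$-cycle $z=\sum c_\sigma\sigma$ on $K/\Gamma$ with $\operatorname{vol}(z):=\int_z dx_1\wedge\dots\wedge dx_n\ne0$.

In case (1), take the triangulation itself and the fundamental cycle. In case (2), take the universal cover of a component on which the product is nonzero, and integrate cocycles representing the $n$ classes. A generic perturbation of the vertex orbits makes all $n$-simplices nondegenerate, since their vertices lie in distinct orbits. By the de Rham theorem for simplicial complexes, $\operatorname{vol}(z)$ is the value of the cup product on $z$.

We discard the cells not contained in an $n$-simplex and denote vertices and their images by the same letters. For an oriented simplex $\sigma=(v,w_1,\dots,w_n)$, put
$$D_\sigma=\det(w_1-v,\dots,w_n-v).$$
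The ratio $c_\sigma/D_\sigma$ is independent of the orientation. Define linear coordinates $\xi_w^{\sigma,v}$ by
$$\xi=\sum_{w\in\sigma\setminus v}\xi_w^{\sigma,v}\,(w-v).$$

### 5.2. Localization at a vertex

Fix a vertex $v$. Let $R_v$ be the graded ring of families $(f_\sigma)_{\sigma\ni v}$ of polynomials in $\xi$ such that $f_\sigma$ and $f_{\sigma'}$ agree on $\operatorname{span}(F-v)$ for every common face $F\ni v$. Set
$$I_v(f)=\sum_{\sigma\ni v}\frac{c_\sigma\,f_\sigma}{D_\sigma\prod_{w\in\sigma\setminus v}\xi_w^{\sigma,v}}.$$
The next lemma is standard for complete fans [Bri97]. Its proof uses only the cycle condition.

**Lemma 5.1.** *The function $I_v(f)$ is a polynomial. If $f$ has degree $n$, then $I_v(f)$ is constant. This constant vanishes if $f$ belongs to the ideal generated by the global linear forms.*

*Proof.* The only possible poles are simple poles along hyperplanes $H=\operatorname{span}(F-v)$, where $F=(v,w_1,\dots,w_{n-1})$ is a face. Each $\sigma$ has at most one such face spanning a given $H$, so we may group the terms by $F$.

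Orient every $\sigma\supset F$ as $(F,w)$. Then
$$D_\sigma\,\xi_w^{\sigma,v}=\det(w_1-v,\dots,w_{n-1}-v,\xi)$$
is independent of $\sigma$. So are the restrictions to $H$ of $f_\sigma$ and of the other coordinates. The pole cancels because $\sum_{\sigma\supset F}c_\sigma=0$.

The map $I_v$ lowers degree by $n$, so it vanishes in degrees below $n$. It also commutes with multiplication by global polynomials. The remaining assertions follow. ∎

### 5.3. The decomposition

**Proposition 5.2.** *Fix $\xi$ such that none of the $\xi_w^{\sigma,v}$ vanishes. For every symmetric matrix $Q$,*
$$n!\operatorname{vol}(z)\det Q=
\sum_{(\sigma,v)\bmod\Gamma}
\frac{c_\sigma}{D_\sigma\prod_w\xi_w^{\sigma,v}}
\Bigl(\frac12\sum_w\xi_w^{\sigma,v}\,(w-v)^{\mathsf T}Q(w-v)\Bigr)^{n},$$
*where $v$ is a vertex of $\sigma$ and $w$ ranges over its other vertices.*

*Proof.* It suffices to consider real $Q$. Put $h(x)=\frac12x^{\mathsf T}Qx$. For each face $F$, choose an affine function $a_F$ that agrees with $h$ at its vertices. We make one choice in each orbit and extend it by
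$$a_{gF}(x+\lambda_g)=a_F(x)+\lambda_g^{\mathsf T}Qx+h(\lambda_g).$$
The gradients $y_F=\nabla a_F$ satisfy $y_{gF}=y_F+Q\lambda_g$.

Let $y$ be the map, affine on the barycentric subdivision of $K$, that sends the barycentre of $F$ to $y_F$. Since $y-Qx$ is $\Gamma$-invariant, Stokes' theorem gives
$$\int_z dy_1\wedge\dots\wedge dy_n=\operatorname{vol}(z)\det Q. \tag{5.1}$$

A simplex of the subdivision corresponds to a flag $v=F_0\subset\dots\subset F_n=\sigma$. Let $w_k$ be the vertex added at step $k$. The matrix with entries
$$\langle y_{F_k}-y_{F_{k-1}},\,w_l-v\rangle=(a_{F_k}-a_{F_{k-1}})(w_l)$$
is triangular, with diagonal entries $(h-a_{F_{k-1}})(w_k)$. The barycentres in the order of the flag have the same orientation as $(v,w_1,\dots,w_n)$. Taking determinants in (5.1) therefore yields
$$n!\operatorname{vol}(z)\det Q
=\sum_{v\bmod\Gamma}\ \sum_{v=F_0\subset\dots\subset F_n=\sigma}
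\frac{c_\sigma}{D_\sigma}\prod_{k=1}^n(h-a_{F_{k-1}})(w_k). \tag{5.2}$$

Fix $v$ and define $f\in R_v$ by
$$f_\sigma=\sum_{w\in\sigma\setminus v}h(w-v)\,\xi_w^{\sigma,v}.$$
For a face $F\ni v$, let $m_F\in R_v$ be equal to $\prod_{w\in F\setminus v}\xi_w^{\sigma,v}$ on the simplices containing $F$, and to zero on the others.

The functions $h(w-v)$ and $(h-a_F)(w)$ differ by a linear function of $w-v$. Modulo the global linear forms, we thus have
$$f\,m_F\equiv\sum_{F'}(h-a_F)(w_{F'})\,m_{F'},$$
where $F'$ ranges over the faces containing $F$ with one additional vertex $w_{F'}$. Start from $m_v=1$ and apply this relation $n$ times. Since $I_v(m_\sigma)=c_\sigma/D_\sigma$, Lemma 5.1 shows that the inner sum in (5.2) is $I_v(f^n)$. Evaluating this constant at the chosen $\xi$ proves the formula. ∎

*Proof of Theorem 1.4.* In Proposition 5.2 the coefficients do not depend on $Q$, and each expression in parentheses is linear in $Q$. There are at most $(n+1)N$ terms, and $\operatorname{vol}(z)\ne0$. This gives the bound on the Waring rank. The bound on $N$ follows from (2.1) and Stirling's formula. ∎

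**Remark 5.3.** A family of periodic triangulations with $e^{O(n)}$ orbits would give Waring decompositions of the symmetric determinant with $e^{O(n)}$ terms. By Theorem 1.1, such triangulations could not be regular for large $n$.

## References

- [AK25] S. Avvakumov and R. Karasev, *Tensor rank of the determinant and periodic triangulations of lattices*, preprint, 2025.
- [Bri97] M. Brion, *The structure of the polytope algebra*, Tôhoku Math. J. 49 (1997).
- [Dav59] C. Davis, *The set of non-linearity of a convex piecewise-linear function*, Scripta Math. 24 (1959).
- [Gra84] D. Grayson, *Reduction theory using semistability*, Comment. Math. Helv. 59 (1984).
- [KL25] B. Klartag and J. Lehec, *Affirmative resolution of Bourgain's slicing problem using Guan's bound*, Geom. Funct. Anal. 35 (2025).
- [KL88] W. Kühnel and G. Lassmann, *Combinatorial d-tori with a large symmetry group*, Discrete Comput. Geom. 3 (1988).
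- [Law91] J. Lawrence, *Polytope volume computation*, Math. Comp. 57 (1991).
- [RS24] O. Regev and N. Stephens-Davidowitz, *A reverse Minkowski theorem*, Ann. of Math. 199 (2024).
- [Ryb99] K. Rybnikov, *Stresses and liftings of cell-complexes*, Discrete Comput. Geom. 21 (1999).
- [Sha17] M. Shafiei, *Apolarity for determinants and permanents of generic symmetric matrices*, arXiv:1303.1860.
- [SSV07] F. Santos, A. Schürmann and F. Vallentin, *Lattice Delone simplices with super-exponential volume*, European J. Combin. 28 (2007).
- [SW08] R. Schneider and W. Weil, *Stochastic and Integral Geometry*, Springer, 2008.
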